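# A direct proof of the Bultot–Nicaise formula for motivic zeta functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bultot and Nicaise expressed the motivic zeta function of a log smooth model as a sum over lattice points in cones. Their proof shows that this sum is invariant under subdivisions and compatible with ramified base change, and then applies toroidal resolution of singularities. We prove the same theorem, in the same generality, without these steps. A monomial substitution gives an explicit Néron smoothening of each ramified base change, and the formula is read off from its special fibre.

## 1. Introduction

### 1.1. The motivic zeta function

Let $R$ be a complete discrete valuation ring with uniformizer $t$, fraction field $K$ and perfect residue field $k$. The characteristics are arbitrary. For $n\ge1$ put $R_n=R[s]/(s^n-t)$.

For a $k$-scheme $V$ of finite type, $\mathcal M_V$ is the Grothendieck ring of $V$-varieties with the class $\mathbb L$ of the affine line inverted. In mixed characteristic one also identifies universally homeomorphic varieties, as in [BN].

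Let $X$ be an $R$-scheme of finite type with smooth generic fibre, and let $\omega$ be a volume form on $X_K$. A *Néron smoothening* is a morphism of finite type $Y\to X$, with $Y$ smooth over $R$, that is an isomorphism on generic fibres and is bijective on $R'$-points for every finite unramified extension $R'$ of $R$. The motivic integral of Loeser and Sebag [LS] is
$$
\int_X|\omega|=\sum_{C\in\pi_0(Y_k)}[C]\,\mathbb L^{-\operatorname{ord}_C\omega}\in\mathcal M_{X_k},
$$
for any Néron smoothening $Y$. Here $\operatorname{ord}_C\omega$ is the order of $\omega$ along $C$ as a rational section of $\det\Omega^1_{Y/R}$. Writing $X_n$ for the scheme $X\otimes_RR_n$ and integrating over $R_n$, one defines
$$
Z_{X,\omega}(T)=\sum_{n\ge1}\Big(\int_{X_n}|\omega|\Big)T^n\in\mathcal M_{X_k}[[T]].
$$

### 1.2. Log smooth models

Give $S=\operatorname{Spec}R$ and $S_n=\operatorname{Spec}R_n$ their standard log structures. From now on, $X$ is a fine and saturated (fs) Zariski log scheme, log smooth and of finite type over $S$. The word "smooth" on its own refers to underlying schemes. We write $\overline M=M/\mathcal O^\times$ for the characteristic sheaf of a log structure $M$.

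We use the following foundational facts.

**(A)** [K1, §§1, 3] A morphism of fine log schemes, locally of finite presentation, is *log smooth* if it has the lifting property for strict square-zero thickenings of affine fine log schemes. It is *log étale* if the lifts are also unique. Both notions are stable under composition and base change. The sheaf $\Omega^{\log}$ of log differentials is compatible with base change and with log étale pullback. It is locally free for a log smooth morphism, and equals $\Omega^1$ for a strict morphism.

**(B)** [K2, §1, 4.1, 8.2, 11.6] The scheme $X$ is normal, and $M_X$ is the sheaf of regular functions that are invertible on the dense open set where the log structure is trivial. Near any point $\xi$ there is a chart given by a section of $M_{X,\xi}\to\overline M_{X,\xi}$.

**(C)** [K2, §§2, 10; see also GR, §10.6] Let $F$ be the finite set of points $\tau\in X$ whose maximal ideal is generated by the non-units of $M_{X,\tau}$. Put $P_\tau=\overline M_{X,\tau}$. The lattice $P_\tau^{\rm gp}$ has rank $r(\tau)=\dim\mathcal O_{X,\tau}$. The points $\tau\in F$ are the generic points of locally closed strata $E_\tau$ that partition $X$. The sheaf $\overline M_X$ is constant along $E_\tau$, and near $\xi\in E_\tau$ the stratum is cut out by the non-units of $M_{X,\xi}$. For each face $G$ of $P_\tau$, there is a generization $\eta\in F$ of $\tau$ such that $P_\tau\to P_\eta$ is the quotient by $G$.

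Assume that $X_K$ is smooth, and let $\omega$ be a volume form on it. The log structure on $X_K$ need not be trivial. For $\tau\in F_k=F\cap X_k$, define:

* $e_\tau\in P_\tau\setminus\{0\}$, the class of $t$;
* $\rho(\tau)$, the largest integer dividing $e_\tau$ in $P_\tau$, or equivalently in $P_\tau^{\rm gp}$;
* $\widetilde E_\tau$, the reduced inverse image of $E_\tau$ in the fs fibre product $X\times_S^{\rm fs}S_{\rho(\tau)}$;
* $\kappa_\tau\in P_\tau^{\rm gp}$, the class of $\omega/\theta$, where $\theta$ is a local generator of $\det\Omega^{\log}_{X/S}$.

A homomorphism $u\colon P_\tau\to\mathbb N$ is *local* if $u(p)>0$ for all $p\neq0$. We extend it linearly to $P_\tau^{\rm gp}$.

**Theorem** (Bultot–Nicaise [BN, Theorem 5.3.1]). *For $\tau\in F_k$ and $n\geq 1$, the expression*
$$
c_{\tau,n}(L)=(L-1)^{r(\tau)-1}\sum_{u\text{ local},\ u(e_\tau)=n}L^{-u(\kappa_\tau)}
$$
*converges in $\mathbb Z((L^{-1}))$ to a Laurent polynomial, and*
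$$
\int_{X_n}|\omega|=\sum_{\tau\in F_k}[\widetilde E_\tau]\,c_{\tau,n}(\mathbb L)\quad\text{in }\mathcal M_{X_k}.\tag{1}
$$
*In other words, the following identity is well defined and holds in $\mathcal M_{X_k}[[T]]$:*
$$
Z_{X,\omega}(T)=\sum_{\tau\in F_k}[\widetilde E_\tau]\,(\mathbb L-1)^{r(\tau)-1}\sum_{u\text{ local}}\mathbb L^{-u(\kappa_\tau)}T^{u(e_\tau)}.
$$

In [BN], $\widetilde E_\tau$ and $u(\kappa_\tau)$ are written $\widetilde E(\tau)^o$ and $u(\omega)$. There, $L=\mathbb L$ is substituted in a rational function with denominators $1-L^aT^b$, $b>0$. This is the same as substituting in each coefficient of $T^n$.

### 1.3. Previous work and what is new

The prototype of the theorem is Denef and Loeser's formula on a log resolution [DL]. Nicaise and Sebag proved the case of strict normal crossings models in residue characteristic zero [NS], and Hartmann made it equivariant [H]. The log smooth formula is due to Bultot [B1, B2] and Bultot–Nicaise [BN]. Related tropical formulas are proved in [NPS], using Hrushovski–Kazhdan integration, and in [U], using toroidal modifications. I know of no proof of the full theorem by a route other than that of Bultot and Nicaise.

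The proof in [BN] has five parts.

1. The series is shown to be well defined by simplicial subdivision (Lemma 5.1.1).
2. The covers $\widetilde E_\tau$ are shown to be stable under further saturated base change (Proposition 2.2.2 and Lemma 4.1.2).
3. The formula is shown to be invariant under subdivisions of the fan (Proposition 4.1.3 and Step 2).
4. The formula is shown to be compatible with ramified base change (Step 3).
5. Toroidal resolution reduces the problem to a regular model, whose smooth locus is a Néron smoothening (Step 4).

**The new contribution is a proof that replaces all five parts by one explicit construction.** In local monomial coordinates, we substitute $x_i=s^{u_i}y_i$. This gives a smooth $R_n$-scheme whose points are the points of $X_n$ with valuation vector $u$. It contributes exactly the term indexed by $u$.

If the boundary has horizontal components, there can be infinitely many $u$, whereas (1) is an identity in an uncompleted ring. We deal with this by capping valuations at a large integer $N$. The model case is the unit disc, which is the union of the circles $v(x)=0,\dots,v(x)=N-1$ and the small disc $v(x)\ge N$. The volume of the small disc is the tail of the geometric series.

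The proof uses no subdivision, no resolution of singularities, no special case of the formula, and no result of [BN]. Its inputs are the definition of the integral and facts (A)–(C).

Several of the ideas are familiar from other settings. The substitution is the one that defines initial degenerations in tropical geometry, and it underlies the computations for Newton non-degenerate polynomials in [DH, G]. Gluing one smooth chart for each valuation is how the Néron model of $\mathbb G_m$ is built [BLR, §10.1]. It is a standard principle that conditions on $\overline M$ define log étale subfunctors. For Néron models obtained from logarithmic functors, see [HMOP].

## 2. Local coordinates

Fix $n$. If the locally closed immersions $j_a\colon V_a\to X_k$ form a finite partition, then $\alpha=\sum_a(j_a)_!\,j_a^*\alpha$ for every $\alpha\in\mathcal M_{X_k}$. Moreover, Néron smoothenings restrict to Néron smoothenings over open subsets of $X$. So it suffices to fix $\tau\in F_k$ and $\xi\in E_\tau$, replace $X$ by a neighbourhood of $\xi$, and show that $c_{\tau,n}$ is a Laurent polynomial with
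$$
\Big(\int_{X_n}|\omega|\Big)\Big|_{E_\tau}=[\widetilde E_\tau]\,c_{\tau,n}(\mathbb L).\tag{2}
$$

We drop $\tau$ from the notation. By (B) and (C), we may assume that $X$ is affine and integral, with a chart $P\to\Gamma(X,M_X)$, $p\mapsto x^p$, such that
$$
E=V(x^p:p\ne0),\qquad t=\varepsilon x^e,\qquad\omega=x^\kappa\theta.
$$
Here $\varepsilon$ is a unit and $\theta$ generates $\det\Omega^{\log}_{X/S}$. Once an identification $P^{\rm gp}=\mathbb Z^r$ is chosen, we write $x_1,\dots,x_r$ for the sections of $M_X^{\rm gp}$ given by the basis vectors.

**Lemma 1.** *There are an integer $0\le h<r$ and a basis of $P^{\rm gp}$ such that*
$$
P+\mathbb Ze=\mathbb N^h\times\mathbb Z^{r-h},\qquad e=(0,\dots,0,\rho),\qquad\kappa_1=\dots=\kappa_h=1.
$$
*Moreover, $\widetilde E$ is the reduction of the subscheme $\{\varepsilon y^\rho=1\}$ of $E\times\mathbb G_m$.*

*Proof.* Let $G$ be the smallest face of $P$ containing $e$, so that $P+\mathbb Ze=P+G^{\rm gp}$. Let $\eta\in F$ be the corresponding point, and put $h=r(\eta)$. Since $e\in G$, we have $\eta\in X_K$. Thus $\mathcal O_{X,\eta}$ is regular, and by (C) it has a regular system of parameters $f_1,\dots,f_h$ lying in $M_{X,\eta}$.

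The $f_i$ are pairwise non-associate primes, so their classes span a subgroup of finite index in the rank $h$ lattice $P_\eta^{\rm gp}$. Hence every $f\in M_{X,\eta}$ has a power that is a unit times a Laurent monomial in the $f_i$. By unique factorization, $f$ itself is a unit times a monomial. Therefore $P_\eta=\mathbb N^h$.

Now $P+\mathbb Ze$ is the inverse image of $\mathbb N^h$ under the surjection $P^{\rm gp}\to P^{\rm gp}_\eta=\mathbb Z^h$. The kernel contains the primitive vector $e/\rho$. Lift the standard basis of $\mathbb Z^h$, and append a basis of the kernel ending with $e/\rho$. This gives $h<r$ and the first two equalities.

Near $\eta$, the functions $x_1,\dots,x_h$ form a chart. So $\Omega^1_{X/R}\to\Omega^{\log}_{X/S}$ is, at $\eta$, a map of free modules of equal rank with cokernel $\bigoplus_{i\le h}(\mathcal O_{X,\eta}/x_i)\,d\log x_i$. Its determinant is a unit times $x_1\cdots x_h$. Since $\omega$ generates $\det\Omega^1_{X/R}$ at $\eta$, the image of $\kappa$ in $\mathbb Z^h$ is $(1,\dots,1)$.

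Finally, let $Z$ be an fs log scheme over $X$. An $S$-morphism $Z\to S_\rho$ is a section $\sigma$ of $M_Z$ with $\sigma^\rho=t=\varepsilon x_r^\rho$. As $M_Z$ is saturated, $\sigma\mapsto y=x_r/\sigma$ is a bijection from these sections to the units $y$ with $\varepsilon y^\rho=1$. Thus $X\times^{\rm fs}_SS_\rho$ is $\{\varepsilon y^\rho=1\}\subset X\times\mathbb G_m$, with the log structure pulled back from $X$. Restricting to $E$ gives the last claim. ∎

Since $x^e$ is invertible on $X_K$, the lemma shows that all the $x_i$ are regular on $X_K$, and that those with $i>h$ are invertible there.

## 3. Capping valuations

Let $W$ be the set of $w\in(\mathbb Z\cup\{\infty\})^h\times\mathbb Z^{r-h}$ such that
$$
w\cdot e=n\qquad\text{and}\qquad w\cdot p\ge0\ \text{ for all }p\in P.
$$
With the convention $\infty\cdot0=0$, this makes sense because $p_i\ge0$ for $i\le h$. The sum defining $c_{\tau,n}$ runs over the local elements of $W\cap\mathbb Z^r$. Infinite coordinates will account for points lying on the horizontal boundary.

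Given an integer $N$, put
$$
\overline w=(\min(w_i,N))_{i},\qquad\Lambda=\{\overline w:w\in W\},\qquad I(u)=\{i:u_i=N\}.
$$

**Lemma 2.** *For $N$ sufficiently large, the following hold.*

(a) *$\Lambda$ is a finite subset of $W$, and $I(u)\subset\{1,\dots,h\}$ for all $u\in\Lambda$.*

(b) *For $w\in W$ and $p\in P$, we have $w\cdot p=0$ if and only if $\overline w\cdot p=0$.*

*Proof.* If $m\in P+\mathbb Ze$, then $m+je\in P$ for some $j$, so $w\cdot m\ge-jn$ for all $w\in W$. Apply this to the basis vectors, and to the negatives of the last $r-h$ of them. We get a constant $b\ge1$ such that every $w\in W$ satisfies $w_i\ge-b$ for all $i$, and $w_i\le b$ for $i>h$.

Fix a finite set of nonzero generators of $P$, and take $N>b\sum_j|p_j|$ for each generator $p$. Then $\Lambda$ is finite. As $N>b$, we also have $I(\overline w)\subset\{1,\dots,h\}$ and $\overline w\cdot e=n$.

Let $p$ be a generator. If $p_i=0$ whenever $w_i>N$, then $\overline w\cdot p=w\cdot p$. Otherwise $p_i\ge1$ and $\overline w_i=N$ for some $i\le h$, and
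$$
w\cdot p\ \ge\ \overline w\cdot p\ \ge\ N-b\sum_j|p_j|\ >\ 0.
$$
So $w\cdot p$ and $\overline w\cdot p$ are both zero or both positive. By additivity this holds for all $p\in P$, which proves (b) and shows that $\overline w\in W$. ∎

Fix such an $N$. For $u\in\Lambda$, the orthant $u+\mathbb N^{I(u)}$ lies in $W$, because $p_i\ge0$ and $e_i=0$ for $i\le h$. It is therefore the fibre over $u$ of the map $W\cap\mathbb Z^r\to\Lambda$, $w\mapsto\overline w$. By (b), its elements are all local if $u$ is local, and none of them is local otherwise.

Since $\kappa_i=1$ for $i\in I(u)$, the sum of $L^{-w\cdot\kappa}$ over this orthant is $L^{-u\cdot\kappa}(1-L^{-1})^{-|I(u)|}$. Hence
$$
c_{\tau,n}(L)=\sum_{u\in\Lambda\text{ local}}L^{|I(u)|}\,(L-1)^{r-1-|I(u)|}\,L^{-u\cdot\kappa}.\tag{3}
$$
This is a Laurent polynomial, because $|I(u)|\le h\le r-1$.

## 4. The smoothening

Let $u\in\Lambda$ and $I=I(u)$. Take variables $y_1,\dots,y_r$, with $y_i$ invertible for $i\notin I$. Define the closed subscheme
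$$
Y_u\subset X_n\times\mathbb A^{I}\times\mathbb G_m^{\,r-|I|}
$$
by the equations
$$
x^p=s^{u\cdot p}\,y^p\quad(p\in P),\qquad\varepsilon\,y_r^\rho=1.\tag{4}
$$
These make sense because $u\cdot p\ge0$, and $p_i\ge0$ for $i\in I$.

**Proposition 3.**

(a) *The map $Y_u\to X_n$ is an open immersion on generic fibres.*

(b) *For every finite unramified extension $R'$ of $R_n$, the map $\coprod_{u\in\Lambda}Y_u(R')\to X_n(R')$ is bijective.*

(c) *If $u$ is not local, the image of $Y_u$ does not meet $E$. If $u$ is local, then, as schemes over $X_k$,*
$$
(Y_u)_k=\{\varepsilon y_r^\rho=1\}\subset E\times\mathbb A^I\times\mathbb G_m^{\,r-|I|}.
$$

(d) *The scheme $Y_u$ is smooth over $R_n$. On the open set where all the $y_i$ are invertible, $s^{-u\cdot\kappa}\omega$ extends to a relative volume form.*

*Proof.* (a) After inverting $s$, the equations $x^p=s^{u\cdot p}y^p$ extend from $P$ to $P+\mathbb Ze=\mathbb N^h\times\mathbb Z^{r-h}$. They are therefore equivalent to $y_i=s^{-u_i}x_i$ for all $i$. The last equation in (4) then follows from $\varepsilon x_r^\rho=t=s^{\rho u_r}$. So the generic fibre of $Y_u$ is the open subscheme of $X_n[1/s]$ where $x_i\ne0$ for all $i\notin I$.

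(b) Let $v$ be the valuation of $R'$, so that $v(s)=1$. For $a\in X_n(R')$ put $w_i=v(x_i(a))$. Then $w\cdot p=v(x^p(a))\ge0$ for $p\in P$, and $w\cdot e=v(t)=n$. Thus $w\in W$.

By (a), a lift of $a$ to $Y_u$ must have $y_i=s^{-u_i}x_i(a)$. These values define an $R'$-point exactly when $w_i=u_i$ for $i\notin I(u)$ and $w_i\ge N$ for $i\in I(u)$. This says that $u=\overline w$. So $a$ has exactly one lift.

(c) Suppose that $u\cdot p=0$ for some nonzero $p\in P$. By Lemma 2(b), $w\cdot p=0$ on all of $u+\mathbb N^I$, so $p_i=0$ for $i\in I$. Then $x^p=y^p$ is a unit on $Y_u$, whereas $x^p$ vanishes on $E$.

If $u$ is local, the first equations in (4) reduce modulo $s$ to $x^p=0$ for $p\neq0$. These are the equations of $E$.

(d) Give $Y_u$ the log structure associated with the chart $\mathbb N\times\mathbb N^I\to\mathcal O(Y_u)$, $(j,m)\mapsto s^jy^m$. The first factor makes $Y_u$ a fine log scheme over $S_n$. We compare its functor of points with that of $X$.

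Let $Z$ be a fine log scheme over $S_n$, and let $\mathbf s\in\Gamma(Z,M_Z)$ be the image of $s$. Fix an $R$-morphism $f$ from the underlying scheme of $Z$ to that of $X$. By the universal property of a chart:

* An $S$-morphism of log schemes $Z\to X$ over $f$ is a homomorphism $\phi\colon P\to\Gamma(Z,M_Z)$ that lifts $p\mapsto f^*x^p$ and satisfies $f^*\varepsilon\cdot\phi(e)=\mathbf s^n$.
* An $S_n$-morphism of log schemes $Z\to Y_u$ over $f$ is a tuple of sections $\mathbf y_1,\dots,\mathbf y_r$ of $M_Z$, invertible for $i\notin I$, whose images in $\mathcal O_Z$ satisfy (4).

Equations (4) say exactly that $\phi(p)=\mathbf s^{u\cdot p}\mathbf y^p$ is a homomorphism as in the first item. Since $P$ generates $\mathbb Z^r$, this $\phi$ determines the tuple: $\mathbf y_i=\mathbf s^{-u_i}\mathbf x_i$, where $\mathbf x_i\in\Gamma(Z,M_Z^{\rm gp})$ is the value of $\phi^{\rm gp}$ on the $i$-th basis vector.

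Thus $Y_u$ represents the subfunctor of the fine log fibre product $X\times_SS_n$ defined by the conditions
$$
\mathbf s^{-u_i}\mathbf x_i\in M_Z\quad(i\in I),\qquad\mathbf s^{-u_i}\mathbf x_i\in\mathcal O_Z^\times\quad(i\notin I).
$$
These conditions depend only on classes in $\overline M_Z^{\rm gp}$, and a strict square-zero thickening does not change $\overline M$. So $Y_u\to X\times_SS_n$ is log étale. By (A), $Y_u$ is log smooth over $S_n$, and the pullback of $\theta$ generates $\det\Omega^{\log}_{Y_u/S_n}$.

To deduce ordinary smoothness, let $Z_0\subset Z$ be a square-zero thickening of affine $R_n$-schemes, and let $g\colon Z_0\to Y_u$ be an $R_n$-morphism. Lift the functions $g^*y_i$, $i\in I$, arbitrarily to $Z$. Together with $s$, these lifts define a chart $\mathbb N\times\mathbb N^I\to\mathcal O(Z)$. The resulting log structure restricts on $Z_0$ to $g^*M_{Y_u}$. So $g$ becomes a morphism of log schemes over $S_n$, and it extends to $Z$ by log smoothness. Forgetting the log structures, we see that $Y_u$ is smooth over $R_n$.

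Where all the $y_i$ are invertible, $Y_u\to S_n$ is strict, so $\theta$ pulls back to an ordinary relative volume form. The last claim follows from $\omega=x^\kappa\theta=s^{u\cdot\kappa}y^\kappa\theta$. ∎

## 5. Proof of the theorem

Glue the finitely many schemes $Y_u$, $u\in\Lambda$, to $X_n[1/s]$ along the open immersions of Proposition 3(a). The result is an $X_n$-scheme $Y$ of finite type, with generic fibre $X_n[1/s]$ and special fibre $\coprod_u(Y_u)_k$. By (b) and (d), it is a Néron smoothening of $X_n$.

By (c), the part of $Y_k$ over $E$ is the union of the $(Y_u)_k$ with $u$ local. For such $u$, we have $r\notin I(u)$, so (c) and Lemma 1 give
$$
[(Y_u)_k]=[\widetilde E]\,\mathbb L^{|I(u)|}(\mathbb L-1)^{r-1-|I(u)|}.
$$
The description in (c) also shows that all the $y_i$ are invertible at the generic points of $(Y_u)_k$. By (d), $\omega$ therefore has order $u\cdot\kappa$ along each of its components. Hence
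$$
\Big(\int_{X_n}|\omega|\Big)\Big|_E=[\widetilde E]\sum_{u\in\Lambda\text{ local}}\mathbb L^{|I(u)|}(\mathbb L-1)^{r-1-|I(u)|}\,\mathbb L^{-u\cdot\kappa}.
$$
By (3), the right-hand side is $[\widetilde E]\,c_{\tau,n}(\mathbb L)$. This proves (2), and with it the theorem. ∎

**Remark.** Some authors require Néron smoothenings to be separated, and $Y$ is separated. If $u\ne u'$, then after exchanging them we have $u_i<u_i'$ for some $i$. Then $y_i$ is a unit on $Y_u$, and $y_i'/y_i=s^{u_i-u_i'}$ on the affine scheme $Y_u\cap Y_{u'}$. The subring generated by $\mathcal O(Y_u)$ and $\mathcal O(Y_{u'})$ thus contains $1/s$. By the proof of Proposition 3(a), it is all of $\mathcal O(Y_u\cap Y_{u'})$.
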